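\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ces}{\mathcal C}
\newcommand{\Hm}{\mathcal H_{(\mu)}}
\newcommand{\Tm}{T_{(\mu)}}
\newcommand{\MM}{\mathfrak M}
\newcommand{\Dpa}{\mathcal D^p_\alpha}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hausdorff matrices and the commutant of the Ces\`aro operator]
{Hausdorff matrices and the commutant of the Ces\`aro operator on Hardy,
Bergman, and Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B91, 30H10; Secondary 30H20, 40G05, 42A45}
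\keywords{Ces\`aro operator, Hausdorff matrices, commutant, Hardy spaces,
Bergman spaces, Dirichlet spaces, Fourier multipliers}

\begin{abstract}
We determine all complex sequences whose Hausdorff matrix is bounded, or
compact, on the Hardy space $H^p$, the Bergman space $A^p_\alpha$, or the
Dirichlet space $\Dpa$, for every $0<p<\infty$ and $\alpha>-1$. Whenever the
Ces\`aro operator is bounded, the bounded Hausdorff matrices form its
commutant, which Shields and Wallen found for $H^2$ in 1971. Apart from
finitely many terms, the sequence must be interpolated by a bounded analytic
function in a half-plane whose boundary values are a Fourier multiplier of a
space on the real line. One more condition appears for a discrete set of
parameters, which includes $H^1$ and $A^2$.

It follows that, for $1<p<\infty$, a Hausdorff matrix is bounded on $H^p$ if
and only if it is bounded on $\ell^{p'}$, and that the Ces\`aro operator on
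$H^p$ is reflexive and generates its commutant. On $A^2$ the commutant is the
algebra of bounded functions in a local Dirichlet space.
\end{abstract}

\maketitle

\section{Introduction and main results}

The \emph{Hausdorff matrix} $\Hm$ of a complex sequence
$(\mu)=\{\mu_k\}_{k=0}^\infty$ is the lower triangular matrix with entries
\[
h_{n,k}=\binom nk\sum_{j=0}^{n-k}(-1)^j\binom{n-k}{j}\mu_{k+j},
\qquad 0\le k\le n .
\]
The choice $\mu_k=1/(k+1)$ gives the Ces\`aro matrix $\Ces$, and $\mu_k=t^k$
gives the Euler matrix $\mathcal E_t$. The Ces\`aro and H\"older means of all
orders are further examples. Hausdorff matrices are exactly the lower
triangular matrices that commute with $\Ces$; see \cite[Chapter XI]{HaDS}. We
let them act on power series:
\[
\Hm\Big(\sum_{k=0}^\infty a_kz^k\Big)
=\sum_{n=0}^\infty\Big(\sum_{k=0}^nh_{n,k}a_k\Big)z^n .
\]

Let $\D$ be the unit disc, $0<p<\infty$, and $\alpha>-1$. We write $H^p$ for
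the Hardy space, $A^p_\alpha$ for the space of analytic functions in
$L^p(\D,(1-|z|^2)^\alpha dA)$, with $A^p=A^p_0$, and $\Dpa$ for the space of
those $f$ with $f'\in A^p_\alpha$. Their basic theory is in \cite{Du,Zhu}. The
algebra of bounded operators on a space $X$ is denoted by $\mathcal B(X)$.

\medskip
Two classical families of matrices contain $\Ces$. One consists of the Rhaly
matrices, whose $n$-th row is $(\eta_n,\dots,\eta_n,0,\dots)$. Their action on
the spaces above was first understood for moment sequences of positive
measures, where an integral formula is available. Galanopoulos and Girela
\cite{GG} asked what happens for an arbitrary complex sequence and related the
answer to mean Lipschitz conditions; see also \cite{GG2}. Shi \cite{Shi} has
since settled their question on Bergman and Dirichlet spaces for $1<p<\infty$.

In this article we answer the same question for the other family, the
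Hausdorff matrices. This amounts to finding every operator that commutes with
the Ces\`aro operator.

Here too the known results mostly concern moment sequences
$\mu_k=\int t^k\,d\nu(t)$. For positive $\nu$, Hardy \cite{Ha} computed the
norm on $\ell^p$, Galanopoulos and Siskakis \cite{GS} treated $H^p$ with
$p\ge1$, and Galanopoulos and Papadimitrakis \cite{GP} obtained necessary and
sufficient conditions on the classical Banach spaces of analytic functions.
Spectra of Hausdorff matrices generated by suitable measures are found in
\cite{AO}. These papers on analytic functions write $\Hm$ as an average of a
semigroup of weighted composition operators, following the work of Cowen
\cite{Co} and Siskakis \cite{Si} on $\Ces$. Taking norms under the integral
loses all cancellation, and it is not allowed when $p<1$. In that range even
the analogous operators on the real line need some smoothness of the kernel
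\cite{LM}.

To our knowledge, a description for arbitrary sequences was available only in
$H^2$. There Shields and Wallen \cite{SW} proved that the commutant of $\Ces$
consists of the bounded analytic functions of $I-\Ces$, and that it is the
weakly closed algebra generated by $\Ces$. Much less is known about the
structure of $\Ces$ when $p\ne2$. For instance, its cyclicity on $H^p$ was
proved only recently \cite{BGRS}.

\medskip
To each of our spaces we attach a number and a class of Fourier multipliers.
The number is the \emph{index}
\[
\sigma(H^p)=\frac1p-1,\qquad \sigma(A^p_\alpha)=\frac{\alpha+2}{p}-1,\qquad
\sigma(\Dpa)=\frac{\alpha+2}{p}-2 .
\]
Put $\widehat g(\xi)=\int_\R g(x)e^{-ix\xi}dx$, and let $b(D)g$ be the inverse
Fourier transform of $b\widehat g$. Fix $\psi_0\in C_c^\infty(-2,2)$ equal to
$1$ on $[-1,1]$, and set $\psi_j(\xi)=\psi_0(2^{-j}\xi)-\psi_0(2^{1-j}\xi)$ for
$j\ge1$. The local Hardy space $h^p$ and the Besov space $B^s_p$ on $\R$ are
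defined by
\[
\|g\|_{h^p}=\Big\|\Big(\sum_{j\ge0}|\psi_j(D)g|^2\Big)^{1/2}\Big\|_{L^p},
\qquad
\|g\|_{B^s_p}^p=\sum_{j\ge0}2^{jsp}\|\psi_j(D)g\|_{L^p}^p .
\]
Let $\MM(H^p)$ be the class of $b\in L^\infty(\R)$ for which $b(D)$ is bounded
on $h^p$. Let $\MM(A^p_\alpha)=\MM(\Dpa)$ be the class for which it is bounded
on $B^s_p$; this does not depend on $s$. We let $\|b\|_\MM$ be $\|b\|_\infty$
plus the operator norm, computed on Schwartz functions.

These classes are familiar \cite[Section 2.6]{Tr}. If $1<p<\infty$, the first
is the algebra $M_p$ of Fourier multipliers of $L^p(\R)$, and the second is
given by $\sup_j\|\psi_jb\|_{M_p}<\infty$. Both equal $L^\infty$ when $p=2$. If
$p\le1$, the second is given by
$\sup_j2^{j(1/p-1)}\|(\psi_jb)^\vee\|_{L^p}<\infty$.

For $m$ bounded and analytic in $\{\re\zeta>\sigma\}$ and $\tau\ge\sigma$, we
write $m_\tau(\xi)=m(\tau+i\xi)$, using boundary values when $\tau=\sigma$.

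\begin{theorem}\label{main}
Let $0<p<\infty$ and $\alpha>-1$, let $X$ be $H^p$, $A^p_\alpha$, or $\Dpa$,
and put $\sigma=\sigma(X)$. A complex sequence $(\mu)$ satisfies
$\Hm\in\mathcal B(X)$ if and only if the following three conditions hold.
\begin{itemize}
\item[(a)] There is a bounded analytic function $m$ in $\{\re\zeta>\sigma\}$
such that $m(k)=\mu_k$ for all integers $k\ge0$ with $k>\sigma$.
\item[(b)] $m_\sigma\in\MM(X)$.
\item[(c)] If $\sigma\in\{0,1,2,\dots\}$, the function $\phi$ determined by
\[
\frac{m(\sigma+s)-\mu_\sigma}{s}=\int_0^\infty e^{-sx}\phi(x)\,dx,
\qquad \re s>0,
\]
belongs to $L^p(0,\infty)$.
\end{itemize}
In that case, setting $\phi=0$ when $\sigma\notin\{0,1,2,\dots\}$,
\[
\|\Hm\|\asymp\|m_\sigma\|_{\MM}+\|\phi\|_{L^p}+\sum_{0\le k\le\sigma}|\mu_k| .
\]
The operator is compact if and only if $\mu_k=0$ for all $k\ge\sigma$.
\end{theorem}

The function $m$ is unique, because the integers do not satisfy the Blaschke
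condition of the half-plane. We call it the \emph{symbol}. Given (a), the
function $\phi$ exists by the Paley--Wiener theorem.

Fourier multipliers cannot be avoided in the answer. Any compactly supported
distribution with bounded Fourier transform can be translated into
$[0,\infty)$, and its Laplace transform is then a possible function
$m(\sigma+\cdot)$. So, for $1<p<\infty$, the boundedness problem for Hausdorff
matrices on $H^p$ contains the one for compactly supported convolution kernels
on $L^p(\R)$.

The Ces\`aro operator is bounded on $X$ exactly when $\sigma(X)>-1$. This
covers every $H^p$, every $A^p_\alpha$, and $\Dpa$ for $\alpha>p-2$.

\begin{theorem}\label{comm}
Let $X$ be as in Theorem \ref{main}, with $\sigma(X)>-1$. The operators in
$\mathcal B(X)$ that commute with $\Ces$ are precisely the matrices $\Hm$
satisfying {\rm(a)}, {\rm(b)}, and {\rm(c)}.
\end{theorem}

\begin{theorem}\label{Hp}
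Let $1<p<\infty$ and $1/p+1/p'=1$.
\begin{itemize}
\item[(i)] A Hausdorff matrix is bounded on $H^p$ if and only if it is bounded
on $\ell^{p'}$, and the two norms are comparable.
\item[(ii)] For $A\in\mathcal B(H^p)$ the following are equivalent: $A$
commutes with $\Ces$; $A$ lies in the weak operator closure of the polynomials
in $\Ces$; every closed $\Ces$-invariant subspace is $A$-invariant.
\end{itemize}
\end{theorem}

Part (i) has no analogue for Rhaly matrices: \cite[Theorem 5]{GG} gives one
with $\eta_n=O(1/n)$, hence bounded on every $\ell^q$ with $q>1$, which is
unbounded on $H^p$ for $1\le p<2$.

The Bergman space $A^2$ has index $0$. Because of condition (c), the theorem
of Shields and Wallen takes a different form there.

\begin{theorem}\label{A2}
The commutant of $\Ces$ on $A^2$ consists of the matrices $\Hm$ with
$\mu_k=\Phi\big(\frac{1-k}{1+k}\big)$, where $\Phi\in H^\infty$ has a radial
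limit $\Phi(1)$ and $(\Phi-\Phi(1))/(1-z)\in H^2$. Moreover,
\[
\|\Hm\|\asymp\|\Phi\|_{H^\infty}+\Big\|\frac{\Phi-\Phi(1)}{1-z}\Big\|_{H^2}.
\]
In particular $\|(2\Ces-I)^n\|\asymp\sqrt n$, and $\Ces$ on $A^2$ is not
similar to a hyponormal operator.
\end{theorem}

The square of the last term in the display is the local Dirichlet integral of
Richter and Sundberg \cite{RS}. On $H^2$, by contrast, $\Ces$ is subnormal
\cite{KT}.

\medskip
The main idea is the following. In a half-plane, a Hausdorff matrix is a
function of the semigroup of dilations about an interior point. Dilations about
a boundary point form a group, and it is classical that the Mellin transform
turns functions of this group into Fourier multipliers. We regard the centre of
dilation as a complex variable, and pass from boundary centres to the interior
one by subharmonicity. No convexity of the norm is used, so one argument covers
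all the spaces and all $p>0$.

Section \ref{prelim} sets up this model. For negative index, necessity is
proved in Section \ref{nec} and sufficiency in Section \ref{suf}. Section
\ref{nonneg} completes the proof of Theorem \ref{main}. Theorems \ref{comm},
\ref{Hp}, and \ref{A2} are proved in Section \ref{further}, together with
results on positive measures and on spectra.

We write $A\lesssim B$ when $A\le CB$ with $C$ depending only on the parameters
of the spaces and on fixed auxiliary functions, and $A\asymp B$ when
$A\lesssim B\lesssim A$. Quasi-norms are also called norms.

\section{Preliminary definitions and results}\label{prelim}

From now on the value $\alpha=-1$ refers to the Hardy case, and
\[
\delta=\frac{\alpha+2}{p},\qquad
E=\begin{cases}h^p,&\alpha=-1,\\ B_p^{-(\alpha+1)/p},&\alpha>-1.\end{cases}
\]
Thus $\MM$ is the class of multipliers of $E$.

\subsection{Fourier multipliers}
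Let $\mathcal S_0$ be the set of $g$ with $\widehat g\in C_c^\infty(\R)$. It is
dense in the Schwartz class, so by Fatou's lemma the norm of a multiplier can
be computed on $\mathcal S_0$. We need four standard facts. For (i)--(iii) see
\cite[Sections 2.3.7, 2.8.2, 1.5]{Tr}. Part (iv) is the Littlewood--Paley
description of the Hardy and Bergman spaces of a half-plane; see
\cite[Section 5.2]{Tr} and \cite{RT}.

\begin{other}\label{std}
There is an integer $K=K(p,\alpha)$ for which the following hold.
\begin{itemize}
\item[(i)] If $b$ is smooth and $|b^{(n)}(\xi)|\le A(1+|\xi|)^{-n}$ for
$0\le n\le K$, then $\|b(D)g\|_E\lesssim A\|g\|_E$ for $g\in E\cap L^2$.
\item[(ii)] $\|e^{iax}g\|_E\lesssim(1+|a|)^K\|g\|_E$ for $a\in\R$.
\item[(iii)] If $\widehat g$ is supported in the support of $\psi_j$, then
$\|g\|_E\asymp2^{-j(\alpha+1)/p}\|g\|_{L^p}$.
\item[(iv)] If $g\in L^2$ and $\widehat g$ is supported in $[1,\infty)$, then
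$\|g\|_E$ is comparable to the norm of the analytic extension of $g$ in the
Hardy space $H^p$ of the upper half-plane when $\alpha=-1$, and in
$L^p(y^\alpha dx\,dy)$ when $\alpha>-1$.
\end{itemize}
\end{other}

\begin{lemma}\label{reg}
Let $m$ be bounded and analytic in $\{\re\zeta>\sigma\}$, with
$m_\sigma\in\MM$.
\begin{itemize}
\item[(i)] $\|m_\tau\|_\MM\lesssim(1+\tau-\sigma)^{2K}\|m_\sigma\|_\MM$ for
$\tau>\sigma$.
\item[(ii)] For $0<\varepsilon<1$ let
$m^\varepsilon(\zeta)=m(\zeta+\varepsilon)(1+\varepsilon(\zeta-\sigma))^{-2}$.
Then $\|m^\varepsilon_\sigma\|_\MM\lesssim\|m_\sigma\|_\MM$ uniformly in
$\varepsilon$, and there is $k_\varepsilon\in L^1(0,\infty)$ such that
\[
m^\varepsilon(\sigma+s)=\int_0^\infty e^{-sx}k_\varepsilon(x)\,dx,
\qquad\re s\ge0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take $g\in\mathcal S_0$ and put
$g_\zeta=(1+\zeta-\sigma)^{-2K}m(\zeta+iD)g$. For each $x$, the functions
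$\zeta\mapsto\psi_j(D)g_\zeta(x)$ are bounded and analytic in
$\{\re\zeta>\sigma\}$, and all but finitely many vanish. Hence the integrand
that defines $\|g_\zeta\|_E^p$ is a bounded subharmonic function of $\zeta$.
We majorize it by the Poisson integral of its boundary values and integrate in
$x$. This gives
\[
\|g_\tau\|_E\le\sup_{a\in\R}|1+ia|^{-2K}\|m_\sigma(a+D)g\|_E .
\]
Since $m_\sigma(a+D)g=e^{-iax}m_\sigma(D)(e^{iax}g)$, part (i) follows from
Theorem \ref{std}(ii).

The functions $(1+i\varepsilon\xi)^{-2}$ satisfy Theorem \ref{std}(i)
uniformly, so the estimate in (ii) follows from (i). Finally, $m^\varepsilon$
is in $H^2$ of the half-plane $\{\re\zeta>\sigma-\varepsilon/2\}$. The
Paley--Wiener theorem gives the representation, with
$e^{\varepsilon x/2}k_\varepsilon\in L^2(0,\infty)$. Hence
$k_\varepsilon\in L^1$.
\end{proof}

\subsection{Spaces on a half-plane and on a strip}
Let $\Pi=\{\re v>0\}$. If $\alpha=-1$, let $Y=H^p(\Pi)$ and let $\omega$ be
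length on $i\R$. If $\alpha>-1$, let $d\omega=(\re v)^\alpha dA$ and let $Y$ be
the space of analytic functions in $L^p(\Pi,\omega)$. In both cases, for $t>0$
and $\re c\ge0$,
\begin{equation}\label{Yfacts}
|F(v)|\lesssim\frac{\|F\|_Y}{(\re v)^{\delta}},\qquad
\|F(\cdot/t)\|_Y=t^\delta\|F\|_Y,\qquad
\|F(\cdot+c)\|_Y\le\|F\|_Y,
\end{equation}
and the norm is lower semicontinuous for locally uniform convergence. If $F$ is
a bounded analytic function times a real power of $v+c$, with $\re c\ge0$, then
$\|F\|_Y^p=\int|F|^pd\omega$, whether this is finite or not. In the Hardy case
this is Smirnov's theorem, and we use it without further comment.

For $u$ analytic in the strip $\{|\im\lambda|<\pi/2\}$ set
\[
\|u\|_Z=\|v^{-\delta}u(\log v)\|_Y .
\]
Up to a constant factor, $\|u\|_Z^p$ is
$\iint|u(x+iy)|^p\cos^\alpha y\,dx\,dy$ if $\alpha>-1$. If $\alpha=-1$ and $u$
is bounded, it is the integral of $|u|^p$ over the two boundary lines. For
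$a\ge0$ we also put
\[
\|u\|_{[a]}^p=\sum_{n\in\mathbb Z}
\sup\{|u(x+iy)|^p:\ n\le x\le n+1,\ |y|\le a\}.
\]
Then
\begin{align}
\|u\|_{[a]}&\le C_a\|u\|_Z &&(a<\pi/2),\label{sub}\\
\|k*u\|_{[0]}&\lesssim\|u\|_{[0]}\,\sup_x(1+|x|)^{2+2/p}|k(x)|,\label{conv}\\
\|u\|_{[a]}&\le C_a\|u\|_{L^p(\R)}
&&(\operatorname{supp}\widehat u\subset[-2,2]).\label{PP}
\end{align}
The first estimate follows from subharmonicity if $\alpha>-1$, and from
Carleson's embedding theorem if $\alpha=-1$. The second follows from
$\ell^{\min(1,p)}*\ell^p\subset\ell^p$. The third is the Plancherel--P\'olya
inequality.

Let $\mathcal T$ be the class of functions that are analytic in some strip
$\{|\im\lambda|<a\}$ with $a>\pi/2$ and are $O((1+|\lambda|)^{-n})$ there for
every $n$. It contains $\mathcal S_0$. The next lemma identifies the
multipliers of $Z$. For Hardy spaces with $p>1$, compare \cite{BK}.

\begin{lemma}\label{strip}
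Let $b\in L^\infty(\R)$.
\begin{itemize}
\item[(i)] If $b\in\MM$, then $\|b(D)u\|_Z\lesssim\|b\|_\MM\|u\|_Z$ for
$u\in\mathcal T$.
\item[(ii)] If $\|b(D)u\|_Z\le A\|u\|_Z$ for $u\in\mathcal S_0$, then
$\|b\|_\MM\lesssim A+\|b\|_\infty$.
\item[(iii)] Let $u$ be analytic in $\{|\im\lambda|<\pi\}$ and rapidly
decreasing, uniformly in each smaller strip. Then
$\|b(D)u\|_{[3\pi/4]}\le C(u)\|b\|_\MM$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that, whenever $\widehat u(\xi)=O(e^{-a|\xi|})$ for some $a>\pi/2$,
\begin{equation}\label{cosh}
\|u\|_Z\asymp\|\cosh(\pi D/2)u\|_E .
\end{equation}
The operator $\cosh(\pi D/2)$ commutes with $b(D)$, maps $\mathcal T$ into the
Schwartz class, and maps $\mathcal S_0$ onto itself. So \eqref{cosh} gives (i)
and (ii). For (iii), apply (i) to $u(\cdot\pm i)$ and use \eqref{sub} with
$a=3/2$.

To prove \eqref{cosh}, write $1-\psi_0=\chi_++\chi_-$ with $\chi_\pm$ supported
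in $\pm[1,\infty)$. Put $u_0=\psi_0(D)u$ and $u_\pm=\chi_\pm(D)u$. Let $N_\pm$
be the norm of $u_\pm$ in the Hardy or weighted Bergman space of the half-plane
$\{\pm\im\lambda>-\pi/2\}$. We first show that
\begin{equation}\label{three}
\|u\|_Z\asymp N_++N_-+\|u_0\|_{L^p}.
\end{equation}
The $L^p$ means of $u_\pm$ on horizontal lines decrease away from the boundary
of the half-plane, so $\|u_\pm\|_Z\lesssim N_\pm$. With \eqref{PP}, this bounds
the left side of \eqref{three} by the right side.

Conversely, let $\|u\|_Z=1$. By \eqref{sub}, \eqref{conv}, and \eqref{PP} we
have $\|u_0\|_{[\pi/2]}\lesssim1$. For $y\ge0$,
\[
u_+(\cdot+iy)=\chi_+(D)e^{-(y+1)D}\,[u(\cdot-i)],
\]
and every Schwartz seminorm of $\chi_+(\xi)e^{-(y+1)\xi}$ is $O(e^{-y/2})$.
Hence \eqref{sub} and \eqref{conv} give
$\|u_+(\cdot+iy)\|_{L^p}\lesssim e^{-y/2}$ for $y\ge0$. The same bound holds
for $u_-(\cdot-iy)$. In the remaining region $-\pi/2\le\im\lambda\le0$ we write
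$u_+=u-u_0-u_-$, and we conclude that $N_+\lesssim1$. By symmetry
$N_-\lesssim1$, and \eqref{three} follows.

By Theorem \ref{std}(iii) and (iv), the right side of \eqref{three} is
comparable to the sum of the norms in $E$ of $e^{\pi D/2}u_+$,
$e^{-\pi D/2}u_-$, and $u_0$. Each of these three functions is obtained from
$\cosh(\pi D/2)u$ by a fixed multiplier as in Theorem \ref{std}(i). In turn,
$\cosh(\pi D/2)u$ is a sum of such multipliers applied to the three functions.
This proves \eqref{cosh}.
\end{proof}

\subsection{Hausdorff matrices as coefficient multipliers}
The map $w=z/(1-z)$ takes $\D$ onto $\Omega=\{\re w>-1/2\}$. For
$\sigma\in\R$, let $Y_\sigma$ be the space of functions $G$ analytic in
$\Omega$ with
\[
\|G\|_\sigma=\big\|(v+\tfrac12)^{-\sigma-\delta}G(v-\tfrac12)\big\|_Y<\infty .
\]
By the usual change of variables,
\begin{equation}\label{disc}
G\longmapsto(1-z)^{\sigma-\delta}\,G\Big(\frac z{1-z}\Big)
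\end{equation}
is an isomorphism of $Y_\sigma$ onto $H^p$ or $A^p_\alpha$. In particular,
$e_n(w)=(1+w)^{-n}$ belongs to $Y_\sigma$ if and only if $n>-\sigma$.

For an integer $N>-\sigma$, the span $\mathcal P_N$ of $\{e_n:n\ge N\}$ is dense
in $Y_\sigma$. Indeed, the closure of its image under \eqref{disc} contains
$(1-z)^{N+\sigma-\delta}$ times the disc algebra. It therefore contains all
polynomial multiples of the outer function $(1-z)^M$ for a large integer $M$,
and these are dense. From \eqref{Yfacts} we also get
\begin{equation}\label{growth}
|G(x)|\lesssim(1+x)^\sigma\|G\|_\sigma,\qquad x\ge0 .
\end{equation}

Define $\Tm\big(\sum G_kw^k\big)=\sum\mu_kG_kw^k$ on Taylor series at $0$. By
normal families, a coefficientwise limit of elements of a closed ball of
$Y_\sigma$ lies in that ball. Hence a bound for $\Tm$ on $\mathcal P_N$ extends
to $Y_\sigma$, and uniform bounds pass to termwise limits of sequences $(\mu)$.

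If $G(w)=(1-z)f(z)$, the formula
\[
\mathcal E_tf(z)=\frac1{1-(1-t)z}\,f\Big(\frac{tz}{1-(1-t)z}\Big)
\]
shows that $(1-z)\mathcal E_tf(z)=G(tw)$. Each entry of $\Hm$ depends linearly
on finitely many $\mu_k$, so
\begin{equation}\label{diag}
(1-z)\,\Hm f(z)=\Tm G(w)
\end{equation}
as formal series, for every $(\mu)$. By \eqref{disc}, $\Hm$ on $H^p$ or
$A^p_\alpha$ is therefore similar to $\Tm$ on $Y_{\delta-1}$.

The map $f\mapsto(zf)'$ is an isomorphism of $\Dpa$ onto $A^p_\alpha$, and
$(1-z)^2(zf)'=\frac d{dw}(wG)$. Since $G\mapsto(wG)'$ commutes with $\Tm$, the
operator $\Hm$ on $\Dpa$ is similar to $\Tm$ on $Y_{\delta-2}$. So Theorem
\ref{main} is contained in the following result.

\begin{theorem}\label{model}
For every $\sigma\in\R$, the conclusions of Theorem \ref{main} hold for $\Tm$
acting on $Y_\sigma$.
\end{theorem}

We close the section with two lemmas. Write $\mu'_k=\mu_{k+1}$ and
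\[
JG(\lambda)=e^{-\sigma\lambda}G(e^\lambda).
\]

\begin{lemma}\label{step}
Fix $e\in Y_\sigma$ with $e(0)=1$. Then, with infinite values allowed,
\[
\|\Tm\|_{\mathcal B(Y_\sigma)}\asymp
\|T_{(\mu')}\|_{\mathcal B(Y_{\sigma-1})}+\|\Tm e\|_\sigma .
\]
\end{lemma}

\begin{proof}
Under \eqref{disc}, multiplication by $w$ from $Y_{\sigma-1}$ to $Y_\sigma$
becomes multiplication by $z$. Hence it is an isomorphism onto
$\{G\in Y_\sigma:G(0)=0\}$, and $Y_\sigma=\C e\oplus wY_{\sigma-1}$. It remains
to note that $\Tm(wG)=wT_{(\mu')}G$.
\end{proof}

\begin{lemma}\label{member}
If $\sigma\le0$ and $G$ is analytic in $\C\setminus(-\infty,-1]$, then
\[
\|G\|_\sigma\lesssim\max_{|w|\le3/4}|G(w)|+\|JG\|_{[3\pi/4]} .
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite, so that $G$ is bounded in
$\Omega$. If $w\in\overline\Omega$ and $|w|\ge3/4$, then $|\arg w|<3\pi/4$ and
\[
|(1+w)^{-\sigma-\delta}G(w)|\asymp|w|^{-\delta}|JG(\log w)| .
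\]
For $n\ge-1$, the set of $v=w+\frac12$ with $e^n\le|w|\le e^{n+1}$ has
$\omega$-measure $O(e^{np\delta})$. Summing over $n$ gives the result.
\end{proof}

\section{Necessary conditions}\label{nec}

In this section $\sigma<0$, and $N>-\sigma$ is an integer. We first construct
the symbol, in a form that will also apply to sequence spaces. Put
\[
\mathcal MG(\zeta)=\int_0^\infty G(x)x^{-\zeta-1}dx,\qquad\sigma<\re\zeta<0 .
\]

\begin{lemma}\label{symbol}
Let $V$ be a quasi-Banach space that is continuously contained in the space of
analytic functions in $\Omega$. Suppose that $\mathcal P_N$ is dense in $V$ and
that \eqref{growth} holds with the norm of $V$. If $T=\Tm\in\mathcal B(V)$,
there is an analytic function $m$ in $\{\re\zeta>\sigma\}$ such that
$|m|\le\|T\|$, $m(k)=\mu_k$ for $k\ge0$, and
\begin{equation}\label{mel}
\mathcal M(TG)=m\,\mathcal MG,\qquad G\in V .
\end{equation}
\end{lemma}

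\begin{proof}
The formula
\[
\mathcal MG(\zeta)=\sum_{k=0}^\infty G_k\frac{4^{\zeta-k}}{k-\zeta}
+\int_{1/4}^\infty G(x)x^{-\zeta-1}dx
\]
continues $\mathcal MG$ meromorphically to $\{\re\zeta>\sigma\}$. Its only
possible poles are simple ones at $k=0,1,\dots$, with residues $-G_k$. At any
other point $\zeta$, the functional $G\mapsto\mathcal MG(\zeta)$ is continuous
on $V$.

The function $\mathcal Me_N(\zeta)=\Gamma(-\zeta)\Gamma(N+\zeta)/\Gamma(N)$ has
no zeros, and it has a pole at every $k\ge0$. So
$m=\mathcal M(Te_N)/\mathcal Me_N$ is analytic, and $m(k)=\mu_k$.

Let $\theta=w\,d/dw$. It commutes with $T$, and an integration by parts gives
$\mathcal M(\theta G)=\zeta\mathcal MG$ when $G,\theta G\in V$. Hence
\eqref{mel} holds for $G=\theta^je_N$, $j\ge0$. These functions span
$\mathcal P_N$, because $\theta e_n=n(e_{n+1}-e_n)$. By density, \eqref{mel}
holds on $V$. For $\zeta\notin\{0,1,\dots\}$ it says that $m(\zeta)$ is an
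eigenvalue of the adjoint of $T$. Thus $|m(\zeta)|\le\|T\|$.
\end{proof}

For $0<s<|\sigma|$, the Fourier transform of $e^{-sx}JG(x)$ is
$\mathcal MG(\sigma+s+i\xi)$. So \eqref{mel} means that
$e^{-sx}JTG=m_{\sigma+s}(D)(e^{-sx}JG)$. Suppose that $JG\in L^2(\R)$. Since
$JG(x)=O(e^{|\sigma|x})$ as $x\to-\infty$, we have $e^{-sx}JG\to JG$ in $L^2$
as $s\to0$. Therefore
\begin{equation}\label{Jm}
JTG=m_\sigma(D)JG\qquad\text{on }\R .
\end{equation}

\begin{proposition}\label{pnec}
Let $\sigma<0$ and $T=\Tm\in\mathcal B(Y_\sigma)$. Then {\rm(a)} and {\rm(b)}
hold, and $\|m_\sigma\|_\MM\lesssim\|T\|$. If $T$ is compact, then $m=0$.
\end{proposition}

\begin{proof}
Lemma \ref{symbol} gives (a), with $|m|\le\|T\|$. Take $u\in\mathcal S_0$ and,
for $0<t<1$, set
\[
G_t(w)=(1+w)^\sigma u\big(\log(t(1+w))\big),\qquad
\Psi_t(v)=t^\sigma\,(TG_t)\Big(\frac vt-\frac12\Big).
\]
By \eqref{Yfacts},
\[
\|G_t\|_\sigma\le\|u\|_Z,\qquad
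\|(v+t/2)^{-\sigma-\delta}\Psi_t\|_Y=\|TG_t\|_\sigma .
\]
So, along some sequence $t\to0$, the functions $\Psi_t$ converge locally
uniformly in $\Pi$ to a function $\Psi$ with
\begin{equation}\label{liminf}
\|J\Psi\|_Z=\|v^{-\sigma-\delta}\Psi\|_Y\le\limsup_{t\to0}\|TG_t\|_\sigma
\le\|T\|\,\|u\|_Z .
\end{equation}

We now identify $\Psi$. For real $x$, put $d=\log(1+te^{-x})\ge0$. Then
\[
u_t(x):=JG_t(x-\log t)=e^{\sigma d}u(x+d).
\]
Thus $u_t\to u$ pointwise, and
$(1+|x|)|u_t(x)|\le C(u)e^{\sigma d}(1+d)$, which is bounded uniformly in $t$
and $x$. Hence $u_t\to u$ in $L^2$. By \eqref{Jm},
\[
m_\sigma(D)u_t(x)=JTG_t(x-\log t)=e^{-\sigma x}\Psi_t(e^x+t/2).
\]
In the limit we get $m_\sigma(D)u=J\Psi$ on $\R$, and so in the whole strip.
Now \eqref{liminf} and Lemma \ref{strip}(ii) give
$\|m_\sigma\|_\MM\lesssim\|T\|$.

Finally, $G_t\to0$ locally uniformly, so every Taylor coefficient of $TG_t$
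tends to $0$. If $T$ is compact, this forces $\|TG_t\|_\sigma\to0$. Then
$m_\sigma(D)u=0$ for all $u\in\mathcal S_0$, and $m=0$.
\end{proof}

\section{Sufficient conditions}\label{suf}

\begin{proposition}\label{psuf}
Let $\sigma<0$, let $m$ be bounded and analytic in $\{\re\zeta>\sigma\}$ with
$m_\sigma\in\MM$, and let $\mu_k=m(k)$. Then
$\|\Tm\|_{\mathcal B(Y_\sigma)}\lesssim\|m_\sigma\|_\MM$.
\end{proposition}

\begin{proof}
We have $m^\varepsilon(k)\to m(k)$ as $\varepsilon\to0$. By Lemma
\ref{reg}(ii), it is therefore enough to treat symbols of the form
\[
m(\zeta)=\int_0^1t^\zeta\,d\nu(t),\qquad\int_0^1t^\sigma\,d|\nu|(t)<\infty,
\]
provided that the constants do not depend on $\nu$. Such a measure is finite.
Fix an integer $N>-\sigma$. In the first two steps we assume that
\[
\kappa:=-\sigma-\delta\ge0 .
\]
For $G\in\mathcal P_N$ and $c,w\in\overline\Omega$ define
\[
T^cG(w)=\int_0^1G\big(c+t(w-c)\big)\,d\nu(t).
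\]
Since $\overline\Omega$ is convex and $G$ is bounded there, this function is
bounded and continuous on $\overline\Omega\times\overline\Omega$, and analytic
in $\Omega$ in each variable. Also, $T^0G=\Tm G$.

\smallskip
\emph{Step 1: centres on the boundary.} Let $c\in\partial\Omega$ and
$\tau\in\{\sigma,-\delta\}$, so that $\sigma\le\tau<0$. The function
$u(\lambda)=e^{-\tau\lambda}G(c+e^\lambda)$ belongs to $\mathcal T$, because the
only pole of $G(c+\cdot)$ has negative real part and $-N<\tau<0$. Moreover,
\[
e^{-\tau\lambda}\,T^cG(c+e^\lambda)
=\int_0^1u(\lambda+\log t)\,t^\tau d\nu(t)=m_\tau(D)u(\lambda).
\]
Lemma \ref{strip}(i) and Lemma \ref{reg}(i) give
\begin{equation}\label{two}
\|v^{-\tau-\delta}\,T^cG(c+v)\|_Y\lesssim
\|m_\sigma\|_\MM\,\|v^{-\tau-\delta}G(c+v)\|_Y .
\end{equation}
The two weights that occur here are $v^\kappa$ and $1$.

Vertical translations preserve the norm of $Y$, so
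$\|H\|_\sigma=\|(1+c+v)^\kappa H(c+v)\|_Y$ for every $H$. For $\re v\ge0$,
\[
|1+c|^{-\kappa}(1+|v|^\kappa)\lesssim|1+c+v|^\kappa
\lesssim|1+c|^{\kappa}(1+|v|^\kappa).
\]
Adding the two estimates \eqref{two}, we obtain
\begin{equation}\label{bdry}
\|T^cG\|_\sigma\lesssim|1+c|^{2\kappa}\|m_\sigma\|_\MM\|G\|_\sigma,
\qquad c\in\partial\Omega .
\end{equation}

\smallskip
\emph{Step 2: moving the centre inside.} Let $\varpi$ be the harmonic measure
of $\Omega$ at $0$. For fixed $w\in\overline\Omega$, the function
$c\mapsto(1+c)^{-2\kappa}T^cG(w)$ is bounded and analytic in $\Omega$ and
continuous up to the boundary. The $p$-th power of its modulus is subharmonic,
so
\[
|\Tm G(w)|^p\le\int_{\partial\Omega}
\frac{|T^cG(w)|^p}{|1+c|^{2\kappa p}}\,d\varpi(c).
\]
Multiply by $|1+w|^{\kappa p}$ and integrate in $v=w+\frac12$ against $\omega$.
By Fubini's theorem and \eqref{bdry},
\[
\|\Tm G\|_\sigma^p\le\int_{\partial\Omega}
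\frac{\|T^cG\|_\sigma^p}{|1+c|^{2\kappa p}}\,d\varpi(c)
\lesssim\|m_\sigma\|_\MM^p\|G\|_\sigma^p .
\]
As $\mathcal P_N$ is dense, the proposition holds for all $\sigma\le-\delta$.

\smallskip
\emph{Step 3: the other negative indices.} Let $\sigma<0$, and suppose that the
proposition holds for $\sigma-1$. The sequence $(\mu')$ has symbol $m(\zeta+1)$
in $\{\re\zeta>\sigma-1\}$, with boundary function $m_\sigma$. By Lemma
\ref{step}, we only have to estimate
\[
\Tm e_N(w)=\int_0^1(1+tw)^{-N}d\nu(t).
\]
This function is analytic off $(-\infty,-1]$. Its Taylor series shows that it
is $O(\sup|m|)$ for $|w|\le3/4$. Also $J\Tm e_N=m_\sigma(D)Je_N$, and
$Je_N(\lambda)=e^{-\sigma\lambda}(1+e^\lambda)^{-N}$ satisfies the hypothesis
of Lemma \ref{strip}(iii). Lemma \ref{member} now gives
$\|\Tm e_N\|_\sigma\lesssim\|m_\sigma\|_\MM$. So the proposition holds for
$\sigma$. Every negative index is reached in finitely many such steps.
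\end{proof}

\section{Nonnegative indices and the proof of Theorem \ref{main}}\label{nonneg}

\begin{proof}[Proof of Theorems \ref{model} and \ref{main}]
For $\sigma<0$, all the assertions follow from Propositions \ref{pnec} and
\ref{psuf}.

\smallskip
\emph{The case $\sigma=0$.} Apply Lemma \ref{step} with $e=e_1$, together with
the result for the index $-1$. We see that $\Tm$ is bounded on $Y_0$ if and
only if (a) and (b) hold and $G:=\mu_0e_1-\Tm e_1$ belongs to $Y_0$. In that
case
\[
\|\Tm\|\asymp A+\|G\|_0,\qquad A:=\|m_0\|_\MM+|\mu_0| .
\]
So we assume (a) and (b), and we must prove that
\begin{equation}\label{res}
A+\|G\|_0\asymp A+\|\phi\|_{L^p}.
\end{equation}

By Plancherel's theorem, $\int_0^\infty|\phi|^2e^{-2sx}dx\lesssim A^2/s$ for
$s>0$. Hence $\phi$, extended by zero, is a tempered distribution. Away from
the origin its Fourier transform is $b(\xi)/(i\xi)$, where $b=m_0-\mu_0$.
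Comparing Taylor coefficients, we find that
\[
G(w)=\int_0^\infty\frac{e^{-x}w}{(1+e^{-x}w)^2}\,\phi(x)\,dx .
\]
Thus $G$ is analytic off $(-\infty,-1]$, and
\[
JG=L*\phi,\qquad L(\lambda)=\frac{e^\lambda}{(1+e^\lambda)^2},\qquad
\widehat L(\xi)=\frac{\pi\xi}{\sinh\pi\xi}.
\]
The Taylor series of $G$ also shows that $|G(w)|\lesssim A$ for $|w|\le3/4$.

Write $\phi=\phi_0+\phi_1$, with $\phi_0=\psi_0(D)\phi$. We claim that
\begin{equation}\label{high}
\|\phi_1\|_{L^p}+\|L*\phi_1\|_{[3\pi/4]}\lesssim A .
\end{equation}
Indeed, $\phi_1=\sum_{j\ge1}b(D)\rho_j$ in $L^2$, where
$\widehat{\rho_j}=\psi_j/(i\xi)$. Since $\rho_j(x)=\rho_1(2^{j-1}x)$, Theorem
\ref{std}(iii) gives
\[
\|b(D)\rho_j\|_{L^p}\lesssim A\|\rho_j\|_{L^p}\lesssim A2^{-j/p}.
\]
This bounds the first term of \eqref{high}. For the second, note that
$L*\phi_1=b(D)u$ with $\widehat u=\widehat L\,(1-\psi_0)/(i\xi)$, and apply
Lemma \ref{strip}(iii).

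Suppose that $\phi\in L^p$. By \eqref{high} and \eqref{PP},
$\|\phi_0\|_{[0]}\lesssim A+\|\phi\|_{L^p}$. Since
$|L(x+iy)|\lesssim e^{-|x|}$ for $|y|\le3\pi/4$, \eqref{conv} gives the same
bound for $\|L*\phi_0\|_{[3\pi/4]}$. Now \eqref{high} and Lemma \ref{member}
yield $\|G\|_0\lesssim A+\|\phi\|_{L^p}$.

Conversely, suppose that $G\in Y_0$. Then $\|JG\|_{[0]}\lesssim\|G\|_0$. For the
intervals $[n,n+1]$ with $n\ge0$, this follows from \eqref{sub} applied to
$e^{\delta\lambda}F(e^\lambda)$, where
$F(v)=(v+\frac12)^{-\delta}G(v-\frac12)$. For $n<0$ it follows from $G(0)=0$,
which gives $|G(x)|\lesssim x\|G\|_0$ on $[0,1]$. Since $\widehat L$ has no real
zeros, $\phi_0=(\psi_0/\widehat L)(D)JG$ is the convolution of $JG$ with a fixed
Schwartz function. By \eqref{conv}, $\|\phi_0\|_{L^p}\lesssim\|G\|_0$. Together
with \eqref{high}, this proves \eqref{res}.

\smallskip
\emph{The case $\sigma>0$.} Now $1\in Y_\sigma$ and $\Tm1=\mu_0$. Lemma
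\ref{step} gives
\[
\|\Tm\|_{\mathcal B(Y_\sigma)}\asymp
\|T_{(\mu')}\|_{\mathcal B(Y_{\sigma-1})}+|\mu_0| .
\]
Conditions (a)--(c) for $(\mu)$ and $\sigma$ are the same as those for $(\mu')$
and $\sigma-1$. The criterion and the norm estimate follow by induction.

\smallskip
\emph{Compactness for $\sigma\ge0$.} If $\Tm$ is compact, restrict it to
$w^nY_{\sigma-n}$ with $n>\sigma$. Proposition \ref{pnec} gives $m=0$. If
$\sigma$ is an integer, $\phi$ is then the constant $-\mu_\sigma$, and (c)
forces $\mu_\sigma=0$. Conversely, if $\mu_k=0$ for all $k\ge\sigma$, then $\Tm$
is bounded and has finite rank.
\end{proof}

\section{The commutant of the Ces\`aro operator and some further results}
\label{further}

Let $\Lambda_k(f)$ be the coefficient of $w^k$ in $(1-z)f(z)$. These are nonzero
continuous functionals on $X$, and they determine $f$. By \eqref{diag}, an
operator $A$ equals $\Hm$ if and only if $\Lambda_kA=\mu_k\Lambda_k$ for all $k$.

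\begin{proof}[Proof of Theorem \ref{comm}]
Hausdorff matrices commute with one another, and so with $\Ces$.

Conversely, let $\Lambda$ be a continuous functional with
$\Lambda\Ces=\beta\Lambda$, where $\beta\ne0$. Since
$\Ces(z^n-z^{n+1})=z^n/(n+1)$, the value $\Lambda(z^n)$ determines
$\Lambda(z^{n+1})$. The polynomials are dense in $X$, so these functionals form
a space of dimension at most one. If $A$ commutes with $\Ces$, then both
$\Lambda_k$ and $\Lambda_kA$ lie in this space for $\beta=1/(k+1)$. Hence
$\Lambda_kA=\mu_k\Lambda_k$ for some $\mu_k$, and Theorem \ref{main} applies.
\end{proof}

The sequence space half of Theorem \ref{Hp}(i) needs only classical tools. These
are the Borel transform and the following transference theorem \cite{CW,CRW}.

\begin{other}\label{transf}
Let $1<q<\infty$, and let $\{S_x\}_{x\ge0}$ be a strongly continuous semigroup
of positive contractions on an $L^q$ space. For $k\in L^1(0,\infty)$, the
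operator $\int_0^\infty k(x)S_x\,dx$ has norm at most $\|\widehat k\|_{M_q}$.
\end{other}

\begin{proof}[Proof of Theorem \ref{Hp}]
Put $q=p'$, so that $\sigma=-1/q$ and $M_q=M_p$.

(i) By Theorem \ref{main}, we must show that (a) and (b) also characterize
boundedness on $\ell^q$, with the corresponding norm estimate.

For $0<t\le1$ the matrix $\mathcal E_t$ is nonnegative, with row sums $1$ and
column sums $1/t$. So $S_x=e^{-x/q}\mathcal E_{e^{-x}}$ is a semigroup on
$\ell^q$ as in Theorem \ref{transf}. If (a) and (b) hold, the Hausdorff matrix
with symbol $m^\varepsilon$ is $\int k_\varepsilon(x)S_x\,dx$. By Lemma
\ref{reg}(ii), its norm is $\lesssim\|m_\sigma\|_\MM$. Letting
$\varepsilon\to0$, we get the same bound for $\Hm$.

Conversely, let $H=\Hm$ be bounded on $\ell^q$. The functions
$G(w)=\sum a_nw^n(1+w)^{-n-1}$, with $a\in\ell^q$, form a space $V$ as in Lemma
\ref{symbol} with $N=1$; here \eqref{growth} follows from H\"older's
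inequality. This gives (a), with $|m|\le\|H\|$.

Let $Ba(y)=e^{-y}\sum a_ny^n/n!$. Jensen's inequality gives
$\|JBa\|_{L^q(\R)}=\|Ba\|_{L^q(0,\infty)}\le\|a\|_{\ell^q}$. Termwise
integration gives $\mathcal MG=\Gamma(1+\zeta)\mathcal M(Ba)$ for
$\sigma<\re\zeta<0$. Hence $\mathcal M(BHa)=m\,\mathcal M(Ba)$. If $a$ is
finitely supported, the argument for \eqref{Jm} shows that
$JBHa=m_\sigma(D)JBa$. Thus
\[
\|m_\sigma(D)JBa\|_{L^q}\le\|H\|\,\|a\|_{\ell^q}.
\]
Take $h\in C_c^\infty(0,\infty)$ and $a_n=t^{1/q}h(tn)$, where $0<t<1$. Then
$JBa$ is a translate of $Jh_t$, where
\[
h_t(y)=e^{-y/t}\sum_{n\ge0}h(tn)\frac{(y/t)^n}{n!}.
\]
As $t\to0$, we have $h_t\to h$ pointwise, by the law of large numbers. From
$|h(y)|\le C\min(y,e^{-y})$ we get $|h_t(y)|\le C\min(y,e^{-y/2})$. So
$Jh_t\to Jh$ in $L^2$, while $\|a\|_{\ell^q}\to\|Jh\|_{L^q}$. By Fatou's lemma,
$\|m_\sigma(D)Jh\|_{L^q}\le\|H\|\,\|Jh\|_{L^q}$. Since $Jh$ is an arbitrary
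element of $C_c^\infty(\R)$, we conclude that $\|m_\sigma\|_{M_q}\le\|H\|$.

(ii) Let $\mathcal A$ be the norm closure of the polynomials in $\Ces$. Let
$\Delta$ be the closure of the disc $\{1/(\zeta+1):\re\zeta>\sigma\}$. If
$\beta\notin\Delta$, the rational function $(\frac1{\zeta+1}-\beta)^{-1}$ is
bounded in the half-plane and satisfies (b). So the spectrum of $\Ces$ lies in
$\Delta$.

For $\re s<\sigma$, let $R_s$ be the Hausdorff matrix with symbol
$1/(\zeta-s)$. It is a rational function of $\Ces$ with no pole in $\Delta$, so
$R_s\in\mathcal A$. It depends continuously on $s$, and
$\|R_s\|\lesssim1/(\sigma-\re s)$ by Theorem \ref{main}.

Now let $A$ commute with $\Ces$, and let $m$ be its symbol. By Cauchy's
formula, the Hausdorff matrix with symbol $m^\varepsilon$ is
\[
A_\varepsilon=\frac1{2\pi}\int_\R m^\varepsilon(s)R_s\,dy,\qquad
s=\sigma-\frac\varepsilon2+iy .
\]
The integral converges in norm, so $A_\varepsilon\in\mathcal A$. The operators
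$A_\varepsilon$ are uniformly bounded and tend to $A$ entrywise. As $H^p$ is
reflexive, they tend to $A$ weakly. So the first property implies the second.

The second clearly implies the third. If the third holds, $A$ leaves each
$\ker\Lambda_k$ invariant. Then $A$ is a Hausdorff matrix, and it commutes with
$\Ces$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A2}]
Here $\sigma=0$, condition (b) is automatic, and (c) says that
$(m-\mu_0)/\zeta\in H^2(\Pi)$. Put $m(\zeta)=\Phi(z)$, with
$z=(1-\zeta)/(1+\zeta)$. Since $(1+\zeta)/\zeta=2/(1-z)$, condition (c) becomes
$(\Phi-\mu_0)/(1-z)\in H^2$. This forces $\Phi(r)\to\mu_0$ as $r\to1$. Theorems
\ref{main} and \ref{comm} give the description and the norm estimate.

The operator $(2\Ces-I)^n$ corresponds to $\Phi(z)=z^n$, so its norm is
comparable to $\sqrt n$. Thus $2\Ces-I$ has spectral radius $1$ and is not power
bounded. A hyponormal operator with spectral radius $1$ is a contraction, and
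the last assertion follows.
\end{proof}

For moment sequences of positive measures we obtain the following criterion. On
the classical spaces it recovers results of \cite{GS,GP}.

\begin{proposition}
Let $X$ be as in Theorem \ref{main}, with $p\ge1$, and let
$\mu_k=\int t^kd\nu$, where $\nu$ is a finite positive measure on $(0,1]$. If
$\sigma>0$, then $\Hm\in\mathcal B(X)$. Otherwise $\Hm\in\mathcal B(X)$ if and
only if
\[
\int t^\sigma d\nu(t)<\infty\quad(\sigma<0),\qquad\qquad
\int_0^1\nu((0,t))^p\,\frac{dt}t<\infty\quad(\sigma=0).
\]
\end{proposition}

\begin{proof}
For $p\ge1$, convolution with a finite measure is bounded on $E$. So if
$\int t^\sigma d\nu<\infty$, then (a) and (b) hold with
$m(\zeta)=\int t^\zeta d\nu$. In (c) we have
$\phi(x)=-\int_{(0,e^{-x})}t^\sigma d\nu$. This settles the case $\sigma\ge0$,
and sufficiency when $\sigma<0$.

If $\sigma<0$ and $\Hm$ is bounded, its symbol equals $\int t^\zeta d\nu$ for
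$\re\zeta>0$, by uniqueness. By Landau's theorem on Laplace transforms of
positive measures, the integral converges for all $\zeta>\sigma$, and it is at
most $\sup|m|$ there. Now let $\zeta\downarrow\sigma$.
\end{proof}

The next result shows that the spectrum is the closed range of the symbol, up to
finitely many eigenvalues, when $p=2$, and that this can fail for other $p$.

\begin{proposition}
{\rm(i)} If $p=2$ and $\Hm\in\mathcal B(X)$, the spectrum of $\Hm$ is the union
of $\{\mu_k:k<\sigma\}$ and the closure of the range of $m$.

{\rm(ii)} If $1<p<\infty$ and $p\ne2$, there is a bounded Hausdorff matrix on
$H^p$ whose spectral radius is larger than $\sup|m|$.
\end{proposition}

\begin{proof}
(i) The operator $\Hm-\beta$ is invertible if and only if no $\mu_k$ equals
$\beta$ and the sequence $\{1/(\mu_k-\beta)\}$ gives a bounded Hausdorff matrix.
By uniqueness, the symbol of that matrix must be $1/(m-\beta)$. So the stated set
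lies in the spectrum.

If $\beta$ is outside that set, then (a) and (b) hold for $1/(m-\beta)$. When
$\sigma\in\{0,1,\dots\}$, condition (c) for $m$ gives
$m(\sigma+s)\to\mu_\sigma$ as $s\downarrow0$, so $\mu_\sigma\ne\beta$. The
quotient in (c) for $1/(m-\beta)$ is then a bounded analytic multiple of the one
for $m$. Hence it also lies in $H^2(\Pi)$.

(ii) Igari \cite{Ig} proved that if $F(\widehat\rho\,)\in M_p$ for every finite
measure $\rho$ on $\R$ with $-1\le\widehat\rho\le1$, then $F$ extends from
$[-1,1]$ to an entire function. Taking $F(x)=1/(2-x)$, we get a measure $\rho$
such that the spectral radius of $\widehat\rho$ in $M_p$ exceeds
$\|\widehat\rho\|_\infty$. Both quantities are seminorms of $\rho$, dominated by
the total variation and invariant under translation. So we may assume that
$\rho$ has compact support in $[0,\infty)$.

Let $m(\sigma+s)=\int e^{-sx}d\rho(x)$ and $\mu_k=m(k)$. Then
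$\sup|m|=\|\widehat\rho\|_\infty$, while
$\|\Hm^n\|\asymp\|\widehat\rho^{\,n}\|_{M_p}$ by Theorem \ref{main}.
\end{proof}

\begin{remark}
Theorem \ref{model} also gives the commutant of the Rhaly operator
$\mathcal R_a$ with $\eta_n=1/(n+a)$, $a>0$, on $H^p$ and on $A^p_\alpha$. We
have
\[
\mathcal R_af(z)=z^{-a}\int_0^z\frac{s^{a-1}f(s)}{1-s}\,ds .
\]
The substitution $G(w)=(1-z)^af(z)$ turns this operator into the coefficient
multiplier $\{1/(k+a)\}$ on $Y_{\delta-a}$. Since
$\mathcal R_a(z^n-z^{n+1})=\eta_nz^n$, the proof of Theorem \ref{comm} applies.
So the commutant is described by (a)--(c) with $\sigma=\delta-a$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AO} L. Abadias and J. Oliva-Maza, \emph{Spectral sets of generalized
Hausdorff matrices on spaces of holomorphic functions on $\D$}, J. Funct. Anal.
\textbf{286} (2024).

\bibitem{BK} A. Bakan and S. Kaijser, \emph{Hardy spaces for the strip}, J. Math.
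Anal. Appl. \textbf{333} (2007), 347--364.

\bibitem{BGRS} A. Belli, U. Gul, W. T. Ross, and A. G. Siskakis, \emph{The
Ces\`aro operator is cyclic on $H^p$}, arXiv:2609.15911.

\bibitem{CRW} R. R. Coifman, R. Rochberg, and G. Weiss, \emph{Applications of
transference: the $L^p$ version of von Neumann's inequality and the
Littlewood--Paley--Stein theory}, in: Linear Spaces and Approximation,
Birkh\"auser, Basel, 1978, 53--67.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Transference Methods in Analysis},
CBMS Regional Conf. Ser. in Math. 31, Amer. Math. Soc., 1977.

\bibitem{Co} C. C. Cowen, \emph{Subnormality of the Ces\`aro operator and a
semigroup of composition operators}, Indiana Univ. Math. J. \textbf{33} (1984),
305--318.

\bibitem{Du} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{GG} P. Galanopoulos and D. Girela, \emph{Rhaly operators acting on
Hardy, Bergman, and Dirichlet spaces}, arXiv:2511.09201.

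\bibitem{GG2} P. Galanopoulos and D. Girela, \emph{Rhaly and generalized Hilbert
operators between spaces of analytic functions}, arXiv:2609.03837.

\bibitem{GP} P. Galanopoulos and M. Papadimitrakis, \emph{Hausdorff and
quasi-Hausdorff matrices on spaces of analytic functions}, Canad. J. Math.
\textbf{58} (2006), 548--579.

\bibitem{GS} P. Galanopoulos and A. G. Siskakis, \emph{Hausdorff matrices and
composition operators}, Illinois J. Math. \textbf{45} (2001), 757--773.

\bibitem{Ha} G. H. Hardy, \emph{An inequality for Hausdorff means}, J. London
Math. Soc. \textbf{18} (1943), 46--50.

\bibitem{HaDS} G. H. Hardy, \emph{Divergent Series}, Clarendon Press, 1949.

\bibitem{Ig} S. Igari, \emph{Functions of $L^p$-multipliers}, T\^ohoku Math. J.
\textbf{21} (1969), 304--320.

\bibitem{KT} T. L. Kriete and D. Trutt, \emph{The Ces\`aro operator in $\ell^2$
is subnormal}, Amer. J. Math. \textbf{93} (1971), 215--225.

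\bibitem{LM} E. Liflyand and A. Miyachi, \emph{Boundedness of the Hausdorff
operators in $H^p$ spaces, $0<p<1$}, Studia Math. \textbf{194} (2009), 279--292.

\bibitem{RT} F. Ricci and M. Taibleson, \emph{Boundary values of harmonic
functions in mixed norm spaces and their atomic structure}, Ann. Scuola Norm.
Sup. Pisa Cl. Sci. (4) \textbf{10} (1983), 1--54.

\bibitem{RS} S. Richter and C. Sundberg, \emph{A formula for the local Dirichlet
integral}, Michigan Math. J. \textbf{38} (1991), 355--379.

\bibitem{Shi} Y. Shi, \emph{Rhaly operators between Dirichlet-type spaces: a
complete classification}, arXiv:2609.15042.

\bibitem{SW} A. L. Shields and L. J. Wallen, \emph{The commutants of certain
Hilbert space operators}, Indiana Univ. Math. J. \textbf{20} (1971), 777--788.

\bibitem{Si} A. G. Siskakis, \emph{Composition semigroups and the Ces\`aro
operator on $H^p$}, J. London Math. Soc. (2) \textbf{36} (1987), 153--164.

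\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{Zhu} K. Zhu, \emph{Operator Theory in Function Spaces}, 2nd ed., Amer.
Math. Soc., 2007.

\end{thebibliography}

\end{document}
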